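\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eper}{E^{\rm per}}
\newcommand{\Eneu}{E^{\rm Neu}}
\newcommand{\Edir}{E^{\rm Dir}}

\begin{document}
\title{\bf A Short Derivation of the Ground State Energy of a Dilute
Bose Gas in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lieb and Yngvason proved that a two-dimensional Bose gas of low density
$\rho$, with a nonnegative pair potential of scattering length $a$, has
ground state energy per particle $(2\pi\hbar^2\rho/m)|\ln(\rho a^2)|^{-1}$,
up to a relative error ${\rm O}(|\ln(\rho a^2)|^{-1/5})$. We give a short,
self-contained proof of their upper and lower bounds, with the same orders
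of error and with explicit constants. Hard cores are allowed. In each cell
the lower bound is obtained by expanding one square and applying
Poincar\'e's inequality. Dyson's lemma, the nearest neighbor potential and
Temple's inequality are not needed.
\end{abstract}

\section{Introduction}

In 1971 Schick \cite{schick} predicted that the ground state energy per
particle of a planar gas of hard core bosons at low density $\rho$ is, in the
thermodynamic limit,
\begin{equation}\label{formula}
e_0(\rho)\simeq\frac{4\pi\mu\rho}{Y},\qquad Y=|\ln(\rho a^2)|.
\end{equation}
In this formula $a$ is the scattering length, and $\mu=\hbar^2/2m$ for
particles of mass $m$. Lieb and Yngvason \cite{LY2} proved \eqref{formula}
for every nonnegative radial potential of finite range, with relative errors
${\rm O}(Y^{-1})$ from above and ${\rm O}(Y^{-1/5})$ from below. The purpose
of this paper is to prove the same theorem by simpler means.

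The lower bound of \cite{LY2} adapts the three-dimensional argument of
\cite{LY1}. Most of the kinetic energy is spent, through a lemma of Dyson
\cite{dyson} applied in Voronoi cells, on replacing the interaction by a soft
nearest neighbor potential. The rest is saved to provide a spectral gap in
small boxes. There the mean and the variance of the new potential are
estimated and inserted in Temple's inequality. This is the proof given in the
monograph \cite{LSSY}, and it is the simplest earlier one that we know.
Dyson's lemma is also the starting point of later extensions, for instance
\cite{DMS,RT}. Fournais, Girardot, Junge, Morin and Olivieri \cite{FGJMO}
have established the next terms after \eqref{formula} by a much longer
analysis based on Bogoliubov theory.

Dyson's lemma is quadratic in the wave function. It cannot simply be summed
over the neighbors of a particle, because the same kinetic energy would be
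spent several times, and this is why nearest neighbors appear. We use instead
the weak form of the scattering equation, which is {\it linear} in the wave
function and can be summed over all the other particles. The price for
overlaps is then an integral that does not contain the unknown ground state.
All that has to be known about that state is that, in a small box, a certain
average of it is close to $1$. Poincar\'e's inequality shows this.

Several ingredients come from earlier work. The division into Neumann cells
is that of \cite{LY1,LY2}, and we use the same length scales as \cite{LY2}.
Squares containing the scattering solution were completed in the potential
energy by Brietzke, Fournais and Solovej \cite{BFS}, and in the kinetic
energy as well by Brooks \cite{brooks} and by Brennecke, Brooks, Caraci and
Oldenburg \cite{BBCO}. The last two papers, which work in second quantization
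on a three-dimensional torus, are the closest in spirit to ours. Our square
is cruder than theirs, since we subtract a fixed function from the ground
state, and no operator remainders are left to estimate. Testing against
one-obstacle solutions is familiar from the theory of perforated domains
\cite{CM}, and Poincar\'e inequalities were used to prove condensation in
\cite{LS}.

For the upper bound, \cite{LY2} quotes the evaluation of Dyson's $N$-body
trial function from \cite{dyson,LSY}. We avoid that calculation, and its
three-body term, by adding one particle at a time to the exact ground state.
This device is due to Lieb, Seiringer and Yngvason
\cite[Theorem 3.2]{LSY}, who used it to bound the chemical potential in three
dimensions.

Section 2 contains the upper bound and Section 3 the lower bound. Two
standard matters are proved in the appendices: the construction of the
scattering solution (Appendix A) and the passage to Dirichlet boundary
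conditions (Appendix B). The proofs of the theorems assume only textbook
facts about the Sobolev space $H^1$.

\section{Upper Bound for the Energy}

Let $v$ be a measurable radial function on $\R^2$ with values in
$[0,\infty]$. We suppose that it vanishes for $|x|>R_0$ and is not zero
almost everywhere. The Hamiltonian of $N$ bosons in a square of side $L$ is
\begin{equation}
H^{(N)}=-\mu\sum_{i=1}^N\Delta_i+\sum_{i<j}v(x_i-x_j),
\end{equation}
and $\rho=N/L^2$. Replacing $v$ by $v/\mu$, we take $\mu=1$ in all proofs.
The Hamiltonian is understood as a quadratic form on $H^1$ functions of
finite potential energy, with $0\cdot\infty=0$. Its ground state energies
with Neumann, periodic and Dirichlet conditions are denoted by $\Eneu(N,L)$,
$\Eper(N,L)$ and $\Edir(N,L)$. In the periodic case $v$ is replaced by the
sum of its translates. Since $v\geq0$, the Neumann energy is the least of
the three.

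Whenever the energy is finite, a minimizer exists by Rellich's theorem and
Fatou's lemma. Replacing a function $\Psi$ by the square root of the average
of $|\Psi|^2$ over permutations preserves its norm and does not raise its
energy (by the convexity inequality for gradients
\cite[Theorem 7.8]{LL}). Hence trial functions need not be symmetric, and
ground states may be taken symmetric and nonnegative.

For $R>R_0$ let $B$ be the disc $|x|<R$, and let $f$ minimize
$\int_B(|\nabla f|^2+\frac12vf^2)$ subject to $f=1$ on $\partial B$. We set
$f=1$ outside $B$. We write $\langle\phi\rangle_y$ for the mean of a function
$\phi$ over the circle of radius $R$ centered at $y$. The following lemma,
proved in Appendix A, defines the scattering length $a$ in the same way as
\cite{LY2}.

\begin{lem}\label{scatt}
We have $0\leq f\leq1$, and $f(x)=\ln(|x|/a)/\ln(R/a)$ for $R_0<|x|<R$, where
$a\in(0,R_0]$ does not depend on $R$. For every real $\phi\in H^1(B)$ with
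$\int_B v\phi^2<\infty$,
\begin{equation}\label{weak}
\int_B\Big(\nabla f\cdot\nabla\phi+\tfrac12vf\phi\Big)
=g\,\langle\phi\rangle_0,\qquad g=\frac{2\pi}{\ln(R/a)}.
\end{equation}
\end{lem}

We shall use two consequences of \eqref{weak}:
\begin{equation}\label{two}
\int\Big(|\nabla f|^2+\tfrac12vf^2\Big)=g,\qquad
\int(1-f^2)\leq\tfrac12gR^2.
\end{equation}
The first is the case $\phi=f$. For the second, take $\phi=|x|^2f$, drop the
nonnegative terms containing $|x|^2$, and integrate by parts:
$gR^2\geq\int_B x\cdot\nabla(f^2-1)=2\int_B(1-f^2)$.

Now consider the torus of side $L$. Assume that $4\rho R_0^2<1$ and $Y>3$,
and choose $R=\frac12\rho^{-1/2}$. Then $R_0<R\leq L/2$, so $f$ can be
regarded as a function on the torus, and $g=4\pi/(Y-\ln4)<8$.

Abbreviate $E_n=\Eper(n,L)$, so that $E_1=0$. Suppose that $E_n$ is finite
for some $n<N$, and let $\Psi(X)\geq0$ be a normalized ground state, where
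$X=(x_1,\dots,x_n)$. As a trial function for $n+1$ particles take
\begin{equation}
\Phi(X,x)=\Psi(X)F(X,x),\qquad F(X,x)=\min_{1\leq j\leq n}f(x-x_j).
\end{equation}
Almost everywhere, the gradient of a minimum equals the gradient of a
function attaining it. Therefore
\[
W:=|\nabla_XF|^2+|\nabla_xF|^2+\sum_jv(x-x_j)F^2
\leq\sum_j\big(2|\nabla f|^2+vf^2\big)(x-x_j).
\]
Also $1-F^2\leq\sum_j(1-f(x-x_j)^2)$. By \eqref{two}, for almost every $X$,
\begin{equation}\label{WF}
\int W\,dx\leq2ng,\qquad
\int F^2\,dx\geq L^2-\tfrac12NgR^2=L^2(1-g/8).
\end{equation}
In particular, for almost every $x$ the function $\Psi F^2$ has finite energy
in the variables $X$, and may be used as a test function in the eigenvalue
equation of $\Psi$. Since
\[
|\nabla_X(\Psi F)|^2=\nabla_X\Psi\cdot\nabla_X(\Psi F^2)+\Psi^2|\nabla_XF|^2,
\]
this gives $\langle\Phi,H^{(n+1)}\Phi\rangle=E_n\|\Phi\|^2+\int\Psi^2W$.
Integrating over $x$ first and using \eqref{WF}, we find
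\begin{equation}
E_{n+1}\leq E_n+\frac{2ng}{L^2(1-g/8)}.
\end{equation}
Summation over $n$ yields
$E_N/N\leq\rho g/(1-g/8)=4\pi\rho/(Y-\ln4-\pi/2)$. As $\ln4+\pi/2<3$, we have
proved

\begin{thm}[Upper bound]\label{upper}
If $4\rho R_0^2<1$ and $Y=|\ln(\rho a^2)|>3$, then
\begin{equation}
\Eper(N,L)/N\leq\frac{4\pi\mu\rho}{Y-3}.
\end{equation}
\end{thm}

By Appendix B, the same bound holds for Dirichlet conditions in the
thermodynamic limit.

\section{Lower Bound for the Energy}

The argument has two steps.
\begin{itemize}
\item[1.] We bound the energy of a moderate number of particles in one
Neumann cell by expanding a square.
\item[2.] We deduce a bound that is affine in the particle number and valid
for all particle numbers, and we add it up over the cells.
\end{itemize}

The side of a cell will be the unit of length. Let $\Lambda=[0,1]^2$ and
$e_n=\Eneu(n,1)/n$, and write $v_j=v(x_1-x_j)$. By symmetry, $e_n$ is the
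infimum of
\begin{equation}\label{q}
\int_{\Lambda^n}\Big(|\nabla_1\Psi|^2+\tfrac12\sum_{j=2}^nv_j\Psi^2\Big)
\end{equation}
over real, symmetric, normalized $\Psi$. Dropping the terms with $j>p$ and
holding $x_{p+1},\dots,x_n$ fixed, we see that
\begin{equation}\label{mono}
e_n\geq e_p\qquad\text{for }n\geq p.
\end{equation}

Poincar\'e's inequality on a unit cube of any dimension states that
$\|\phi-\int\phi\|\leq\pi^{-1}\|\nabla\phi\|$, with $L^2$ norms over the
cube. It also controls means over circles. Suppose that the disc $y+B$ lies
in $\Lambda$, so that $R\leq\frac12$. For $\phi\in H^1(\Lambda)$ put
$u=\phi-\int_\Lambda\phi$. The divergence theorem and the Schwarz inequality
give
\begin{align}
\Big|\langle\phi\rangle_y-\int_\Lambda\phi\Big|
&=\frac1{\pi R^2}\Big|\int_{y+B}
\big(u+\tfrac12(x-y)\cdot\nabla u\big)\,dx\Big|\nonumber\\
&\leq\frac{\|u\|+\frac14\|\nabla u\|}{\sqrt\pi\,R}
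\leq\frac{\|\nabla\phi\|}{2R}.\label{circle}
\end{align}

\begin{lem}[One cell]\label{cell}
Let $R_0<R<\frac12$ and $g=2\pi/\ln(R/a)$. For all $n\geq1$,
\begin{equation}\label{cellbound}
e_n\geq(n-1)\,g\,\Big(1-8R-\pi nR^2-n\sqrt g-\frac{\sqrt{ng}}{R}\Big).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $n\geq2$ and $e_n\leq ng$. Let $\Psi\geq0$ be a symmetric,
normalized ground state. Let $\chi$ be the characteristic function of
$[R,1-R]^2$, and put $f_j=\chi(x_j)f(x_1-x_j)$ for $j=2,\dots,n$. We shall
differentiate $f_j$ only in $x_1$, so the jump of $\chi$ does no harm. By
\eqref{q},
\begin{equation}\label{square}
0\leq\int_{\Lambda^n}\Big(\Big|\nabla_1\Psi-\sum_j\nabla_1f_j\Big|^2
+\tfrac12\sum_jv_j(\Psi-f_j)^2\Big)=e_n-2S+D,
\end{equation}
where
\begin{align*}
S&=\sum_j\int_{\Lambda^n}
\Big(\nabla_1f_j\cdot\nabla_1\Psi+\tfrac12v_jf_j\Psi\Big),\\
D&=\sum_j\int_{\Lambda^n}\Big(|\nabla_1f_j|^2+\tfrac12v_jf_j^2\Big)
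+\sum_{j\neq k}\int_{\Lambda^n}\nabla_1f_j\cdot\nabla_1f_k.
\end{align*}

Each term of the first sum in $D$ is at most $g$, by \eqref{two}. In a term
of the second sum we integrate over $x_j$ and $x_k$ first, and get at most
$(\int_B|\nabla f|)^2\leq\pi R^2g$. Thus
\begin{equation}\label{D}
D\leq(n-1)\,g\,(1+\pi nR^2).
\end{equation}

The $n-1$ terms of $S$ are equal. When $\chi(x_2)=1$ the disc $x_2+B$ lies in
$\Lambda$, so \eqref{weak} evaluates the integral over $x_1$. Applying
\eqref{circle} in the variable $x_1$, and the Schwarz inequality in the
others, we obtain
\begin{align}
\frac{S}{(n-1)g}
&=\int_{\Lambda^{n-1}}\chi(x_2)\,
\big\langle\Psi(\,\cdot\,,x_2,\dots,x_n)\big\rangle_{x_2}\,
dx_2\cdots dx_n\nonumber\\
&\geq\int_{\Lambda^n}\chi(x_2)\Psi-\frac{\|\nabla_1\Psi\|}{2R}
\ \geq\ 1-4R-\|\Psi-1\|-\frac{\sqrt{ng}}{2R}.\label{S}
\end{align}
Finally, $c=\int\Psi$ lies in $[0,1]$, and Poincar\'e's inequality on
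$\Lambda^n$ gives $1-c^2\leq ne_n/\pi^2\leq n^2g/\pi^2$. Hence
\begin{equation}\label{flat}
\|\Psi-1\|^2=2(1-c)\leq2(1-c^2)\leq\tfrac14n^2g.
\end{equation}
Inserting \eqref{D}--\eqref{flat} in $e_n\geq2S-D$ gives \eqref{cellbound}.
\end{proof}

We turn to the large box. Put $\eps=Y^{-1/5}$ and assume that
\[
\eps<1/60,\qquad N\geq1/\eps,\qquad\rho R_0^2<\eps.
\]
Divide the box into $K^2$ equal square cells, with
$K=\lfloor\sqrt{\eps N}\rfloor$, and rescale so that they have side $1$. The
quantities $Y$, $\rho R_0^2$ and $\Eneu/(N\rho)$ are unchanged by this. Now
$\rho=N/K^2$ is the mean number of particles in a cell, and
$1/\eps\leq\rho\leq4/\eps$. Choose
\begin{equation}
R=\eps,\qquad p=\lceil2\rho\rceil\leq9/\eps.
\end{equation}
Since $\eps\leq\rho R^2<1$, we have $R>R_0$, and $g=4\pi/(Y+\ln(\rho R^2))$
lies between $4\pi/Y$ and $5\pi/Y=5\pi\eps^5$. For $n\leq p$ the four error
terms in \eqref{cellbound} are then at most $8\eps$, $29\eps$, $5\eps$ and
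$12\eps$, respectively. Consequently
\begin{equation}\label{small}
e_n\geq\gamma(n-1)\quad\text{for }1\leq n\leq p,\qquad
\gamma=\frac{4\pi}{Y}(1-54\eps)>0.
\end{equation}
It follows that, for {\it every} $n\geq0$,
\begin{equation}\label{affine}
\Eneu(n,1)\geq\gamma\big((2\rho-1)n-\rho^2\big).
\end{equation}
For $n\leq p$ this comes from \eqref{small} and $n^2\geq2\rho n-\rho^2$. For
$n>p$ it comes from \eqref{mono}, which gives
$e_n\geq e_p\geq\gamma(2\rho-1)$.

Split the configuration space according to the cell in which each particle
lies, and drop the interactions between different cells, which are
nonnegative. On a piece with occupation numbers $n_1,\dots,n_{K^2}$, the
energy of any wave function is at least $\sum_i\Eneu(n_i,1)$ times its squared
norm on that piece. Whatever the occupation numbers are, \eqref{affine} bounds
this sum below by
\[
\gamma\big((2\rho-1)N-\rho^2K^2\big)=\gamma N(\rho-1)
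\geq N\,\frac{4\pi\rho}{Y}(1-55\eps).
\]
This proves the following theorem, whose assertion is trivial when
$\eps\geq1/60$.

\begin{thm}[Lower bound]\label{lower}
Let $Y=|\ln(\rho a^2)|>0$ and $\rho R_0^2<Y^{-1/5}$. If $N\geq Y^{1/5}$, or
equivalently $L\geq\rho^{-1/2}Y^{1/10}$, then
\begin{equation}
\Eneu(N,L)/N\geq\frac{4\pi\mu\rho}{Y}\big(1-60\,Y^{-1/5}\big).
\end{equation}
\end{thm}

For a given $v$, the conditions on the density in Theorems \ref{upper} and
\ref{lower} hold for all sufficiently small $\rho$. Letting $N\to\infty$ at
fixed $\rho$, and using Appendix B, we arrive at

\begin{thm}[Thermodynamic limit]\label{limit}
Let $E$ be the Neumann, periodic or Dirichlet energy, and let $e_0(\rho)$ be
either the upper or the lower limit of $E(N,\sqrt{N/\rho})/N$ as
$N\to\infty$. For all sufficiently small $\rho$,
\begin{equation}
1-60\,Y^{-1/5}\leq\frac{e_0(\rho)}{4\pi\mu\rho/Y}\leq1+\frac3{Y-3}.
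\end{equation}
In particular, this ratio tends to $1$ as $\rho a^2\to0$.
\end{thm}

{\it Remarks:} 1. The theorem extends to nonnegative potentials of infinite
range and finite scattering length, with constants that depend on $v$. Here
$a$ is the increasing limit of the scattering lengths of the truncated
potentials. By \cite[Lemma 1]{LaS}, it is finite if and only if
$\int_{|x|>b}v(x)\ln^2(|x|/b)\,dx<\infty$ for some $b>0$. For the lower bound,
truncate $v$ at a fixed large radius. For the upper bound, use the function
$f$ belonging to $v$ truncated at $R/2$. Since $F\leq1$, the tail adds at most
$n\int_{|x|>R/2}v=n\,{\rm O}(Y^{-2})$ to the term $2ng$ in \eqref{WF}. Either
truncation changes $Y$ by a bounded amount, so the orders of both errors are
preserved.

2. One may replace $v(r)\,dr$ by a finite positive measure on $(0,R_0]$, such
as a delta shell. The proofs are the same, with the values of $H^1$ functions
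on circles understood as traces.

\appendix
\section{Appendix: The Scattering Solution}

\begin{proof}[Proof of Lemma \ref{scatt}]
Write $q(\psi,\phi)=\int_B(\nabla\psi\cdot\nabla\phi+\frac12v\psi\phi)$. There
are functions with boundary value $1$ and $q(\phi,\phi)<\infty$, for instance
smooth ones that vanish for $|x|\leq R_0$. A minimizing sequence can be
truncated to take values in $[0,1]$, and is then bounded in $H^1(B)$. By
Rellich's theorem and Fatou's lemma there is a minimizer $f$ with
$0\leq f\leq1$. It is unique by strict convexity, and therefore radial.

The first variation gives $q(f,\phi)=0$ whenever $q(\phi,\phi)<\infty$ and
$\phi=0$ on $\partial B$. In particular $f$ is harmonic for $R_0<|x|<R$, and
so it equals $1-(g/2\pi)\ln(R/|x|)$ there, for some constant $g$. Let $\theta$
be smooth, equal to $1$ near the disc $|x|\leq R_0$ and to $0$ near
$\partial B$. For any $\phi$ as in the lemma, $q(f,\theta\phi)=0$, and Green's
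formula in the annulus gives
\[
q(f,\phi)=q\big(f,(1-\theta)\phi\big)
=\frac{g}{2\pi R}\int_{\partial B}\phi=g\langle\phi\rangle_0.
\]
Hence $g=q(f,f)$. This is positive, since otherwise $f=1$ and $v=0$ almost
everywhere. We may thus define $a\in(0,R)$ by $g=2\pi/\ln(R/a)$. Then
$f(x)=\ln(|x|/a)/\ln(R/a)$ in the annulus, and $f\geq0$ forces $a\leq R_0$.

If $R_0<R'<R$, the restriction of $f$ to $|x|<R'$, divided by its boundary
value, is the minimizer for the smaller disc; otherwise $f$ could be improved
there. So $a$ does not depend on $R$.
\end{proof}

\section{Appendix: Dirichlet Boundary Conditions}

We use a standard cutoff (compare \cite[Section 5]{HJ}). For $0<b<L$ let
$h(t)$ equal $\sin(\pi t/2b)$ on $[0,b]$, $1$ on $[b,L]$,
$\cos(\pi(t-L)/2b)$ on $[L,L+b]$, and $0$ elsewhere. Let $\eta(X)$ be the
product of the values of $h$ at the $2N$ coordinates of $X\in\R^{2N}$. Summed
over all translations in $(L\mathbb Z)^{2N}$, the function $\eta^2$ gives $1$,
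hence $\eta\nabla\eta$ gives $0$, and $|\nabla\eta|^2$ gives at most
$2N(\pi/2b)^2$.

Let $\Psi$ be a real, normalized periodic ground state, extended to $\R^{2N}$.
Then $\eta\Psi$ is a normalized Dirichlet function in the box of side $L+b$.
Folding its energy integral back to one period, and using that $v$ is at most
its periodization, we get
\begin{equation}
\Edir(N,L+b)\leq\Eper(N,L)+\frac{\pi^2N}{2b^2}.
\end{equation}
Let $N\to\infty$ with $N/(L+b)^2=\rho$ fixed and $b=\sqrt L$. Then
$N/L^2\to\rho$, and the bound of Theorem \ref{upper} is continuous in the
density. It therefore also bounds the upper limit of $\Edir/N$.

\end{document}
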